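\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\mst}{\mathrm{MST}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hh}{\tilde h}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\title{Almost minimum spanning trees achieve optimal expected stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every connected $n$-vertex edge-weighted graph has, for every $0<\rho\le 1$, a random spanning tree that always weighs at most $(1+\rho)w(\mst)$ and stretches every distance by $O(\rho^{-1}\log n)$ in expectation. The tree can be sampled in polynomial time, and the trade-off is tight. In particular, the optimal $O(\log n)$ expected stretch is attained by trees of constant lightness, for which combining known results gives $O(\log^2 n)$. The proof carries the charging argument for greedy spanners in doubling metrics over to arbitrary graphs, replacing the packing property by a constraint that the random tree is built to satisfy.
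\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a connected graph with $n\ge 2$ vertices and positive edge weights $w$. In a connected spanning subgraph $S$, the \emph{stretch} of a pair $u,v$ is the ratio $d_S(u,v)/d_G(u,v)$ of shortest path distances, and $S$ is a \emph{$t$-spanner} if no pair has stretch above $t$. The \emph{lightness} of $S$ is $w(S)/w(\mst)$, where $\mst$ is a minimum spanning tree of $G$. A finite metric space is the special case in which $G$ is complete and $w$ obeys the triangle inequality.

Light spanners and random trees are two standard ways to simplify a graph. A light spanner is cheap, but it has cycles. A random spanning tree has no cycles and can give every pair a small \emph{expected} stretch, but it may be heavy. We show that one can have the best possible guarantees of both kinds at once.

\begin{theorem}\label{thm:main}
For every $G$ and every $0<\rho\le1$, there is a random spanning tree $T$ of $G$ such that $w(T)\le(1+\rho)\,w(\mst)$ always holds, and
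\[
\E[d_T(u,v)]\le O\!\left(\frac{\log n}{\rho}\right) d_G(u,v)\qquad\text{for all }u,v\in V.
\]
The tree can be sampled in polynomial time.\footnote{We count an operation on real numbers, or a draw from a truncated exponential distribution, as one step. All hidden constants in this paper are absolute. We have not tried to optimize them.}
\end{theorem}

The product of the two factors is necessary.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ and all $n^{-1/2}\le\rho\le1$, there is a graph with at most $n$ vertices in which every random spanning tree of expected lightness at most $1+\rho$ gives some edge expected stretch $\Omega(\rho^{-1}\log n)$.
\end{theorem}

Alon, Karp, Peleg and West~\cite{AKPW95} conjectured that every graph has a random spanning tree of expected stretch $O(\log n)$, and showed that this would be optimal. Following Bartal~\cite{Bartal96}, Fakcharoenphol, Rao and Talwar~\cite{FRT04} proved this bound for trees that need not be subgraphs. For spanning trees, a sequence of papers~\cite{EEST08,ABN08,AN19} reached $O(\log n\log\log n)$, and Hajiaghayi~\cite{Haj26} recently obtained $O(\log n)$. The stretch bound of Theorem~\ref{thm:main} is therefore not new on its own. However, expected stretch $O(\log n)$ only guarantees expected lightness $O(\log n)$, through the inequality $w(T)\le\sum_{uv\in\mst}d_T(u,v)$.

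Lightness has mostly been studied for spanners. Constant lightness is compatible with stretch $1+\epsilon$ in doubling metrics~\cite{Gottlieb15,FS16,BLW19} and in minor-free graphs~\cite{BLW17}. In these classes one can sample a random tree inside a light spanner and lose only a constant factor. In general graphs, Chechik and Wulff-Nilsen~\cite{CW16} obtained constant lightness with stretch $O(\log n)$, which is the best possible. Light trees were known for a single source, where they are called shallow-light trees~\cite{ABP90,KRY95}. Bartal, Filtser and Neiman~\cite{BFN19} studied light trees for all pairs. They found a tree of lightness $1+\rho$ whose stretch, averaged uniformly over pairs, is $O(1/\rho)$. They also found a random tree of the same lightness in which every pair has expected stretch $\tilde O(\log^3n)/\rho$. Their trees are constructed inside a light spanner, so the two stretch factors multiply. With the optimal ingredients~\cite{CW16,Haj26}, that approach gives $O(\rho^{-1}\log^2 n)$. To our knowledge this was the best available bound, even for general metric spaces.

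Theorem~\ref{thm:main} yields an all-pairs analogue of shallow-light trees for arbitrary demands, by linearity of expectation.

\begin{corollary}
For all demands $r_{uv}\ge0$ and all $0<\rho\le1$, some spanning tree $T$ of lightness at most $1+\rho$ satisfies $\sum_{u,v} r_{uv}\,d_T(u,v)\le O(\rho^{-1}\log n)\sum_{u,v} r_{uv}\,d_G(u,v)$.
\end{corollary}

\subsection{Techniques}

Our starting point is the analysis of the greedy spanner in doubling metrics by Borradaile, Le and Wulff-Nilsen~\cite{BLW19}. It has two parts. An amortized argument, which builds on~\cite{CW16,BLW17}, lets the $\mst$ pay for the spanner edges at each scale, provided that every cluster of that scale has few of them. The packing property then supplies this bound. Only the second part needs the metric to be doubling, a separation that Le and Solomon~\cite{LS23} developed into a general framework. In Section~\ref{sec:cells} we give a short proof of the form of the first part that we need: in any graph, the endpoints of greedy edges can be grouped into small \emph{cells} at each scale so that the $\mst$ pays for one edge per cell. A spanner may need many edges per cell. A rooted tree only needs a way from each cell towards the root, so we can hope to use just one. We call such a tree \emph{frugal}.

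The main work is to find a frugal tree of low stretch. The usual constructions first partition the graph at random and then span each part. A partition can break a cell into many pieces, each of which may then need its own long edge. We instead keep a frugal spanning tree at all times and only cut off its subtrees. To give a subtree a random boundary, we gradually lower the prices along a tree path and let nearby vertices move into the subtree. A vertex moves along a new edge only if it saves an amount proportional to the weight of that edge. As in shallow-light trees, this saving pays for short detours. Here it makes the whole cell follow, which releases the edge that the cell was paying for before.

The discounted paths (\emph{highways}) and the regions they attract (\emph{petals}) are adapted from Abraham and Neiman~\cite{AN19}. We use the truncated exponential radii of Bartal~\cite{Bartal96}, and we telescope logarithms of volume ratios as in~\cite{FRT04,Bartal04}. We grow petals at all distances from the highway of a cluster, in increasing order of a logarithmic volume ratio divided by the \emph{square} of this distance. The square makes the cost that a petal imposes on a vertex proportional to the relative progress of that vertex towards the root of its cluster. The construction is self-contained and does not use~\cite{Haj26}.

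Throughout, $S$ is the greedy $5$-spanner of $G$~\cite{ADDJS93}. We need only the following standard facts, whose proofs are recalled in Appendix~\ref{app:greedy}.

\begin{lemma}\label{lm:greedy}
The graph $S$ is simple, contains a minimum spanning tree $M$ of $G$, and satisfies $d_S\le5d_G$. For each edge $uv$ of $S$, every other $u$-to-$v$ path in $S$ has weight more than $5w(uv)$.
\end{lemma}

\section{Charging cells to $\mst$ edges}\label{sec:cells}

An edge $e$ of $S$ has \emph{level} $i\in\mathbb Z$ if $2^i\le w(e)<2^{i+1}$. Among the endpoints of level-$i$ edges, choose a maximal set $U_i$ of \emph{centers} whose pairwise distances in $S$ exceed $2^i/10$. Assign each endpoint of a level-$i$ edge to a closest center. The resulting groups are the \emph{level-$i$ cells}. Cells of different levels are regarded as different. The \emph{wiring} of a cell is the union of one shortest path in $S$ from each of its vertices to its center. Each of these paths has weight at most $2^i/10$.

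The \emph{cells of an edge} are the cells of its level that contain its endpoints. The \emph{cell of an arc} $(v,u)$ is the cell of the edge $uv$ that contains $u$. We direct the edges of a rooted tree from parent to child.

\begin{definition}
A rooted spanning tree of $S$ is \emph{frugal} if no two of its arcs have the same cell.
\end{definition}

\begin{lemma}\label{lm:light}
$\sum_i 2^i|U_i|=O(w(\mst))$. Consequently, every frugal tree has lightness $O(1)$.
\end{lemma}

We use the length of an auxiliary tree as credit. In this section we view every edge as a segment whose length is its weight. Let $H_i$ be the union of $M$ and all edges of level less than $i$. A \emph{level-$i$ skeleton} consists of a finite tree $\mathcal T$, a $1$-Lipschitz map $\varphi:\mathcal T\to H_i$, and an \emph{anchor} $\bar v\in\mathcal T$ for every $v\in V$, such that the \emph{error} $d_{H_i}(v,\varphi(\bar v))$ is at most $2^i/50$. The tree $M$ is a skeleton of every level. Let $U_i'\subseteq U_i$ be the set of centers incident to a level-$i$ edge outside $M$.

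\begin{claim}\label{clm:skeleton}
Given a level-$i$ skeleton, there is a level-$(i+8)$ skeleton whose total length is smaller by $\Omega(2^i|U_i'|)$.
\end{claim}

\begin{proof}
We may assume that $U_i'\neq\emptyset$. Let $\ell=2^i$ and $\eta=\ell/50$. For each $u\in U_i'$, fix a level-$i$ edge $uu'\notin M$.

\emph{Trimming.} Root $\mathcal T$ at any point. Keep only the root and the points that have a descendant at distance at least $\eta$. Move every anchor to the nearest remaining point. The errors are now at most $2\eta$. If the trimmed tree has $b$ leaves other than the root, then we have removed length at least $b\eta$.

The anchors of two distinct centers are at distance more than $\ell/10-4\eta=\eta$. For $u\in U_i'$, the edge $uu'$ is not in $H_i$, so Lemma~\ref{lm:greedy} gives
\begin{equation}\label{eq:far}
d_{\mathcal T}(\bar u,\bar u')>5\ell-4\eta>4\ell .
\end{equation}
In particular the trimmed tree is not a single point. Cutting it at its root and at its points of degree at least three divides it into at most $2b$ paths, which we call branches. Call $u\in U_i'$ \emph{interior} if $\bar u$ is at distance more than $4\ell=200\eta$ from both ends of its branch. At most $804b$ centers of $U_i'$ are not interior.

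Let $J$ be a maximal set of interior centers whose anchors are pairwise more than $8\ell$ apart. Interior anchors on different branches are more than $8\ell$ apart. Hence every interior anchor is within $8\ell$ of an anchor of $J$ on the same branch, and
\[
|U_i'|\le 804b+801|J| .
\]

\emph{Exchanging.} For $u\in J$, let $I_u$ be the closed segment of length $8\ell$ centered at $\bar u$. These segments are disjoint, and $\bar u'\notin I_u$ by~\eqref{eq:far}. Draw an arc from $u\in J$ to $v\in J$ if $\bar u'\in I_v$. This digraph has no loops and has out-degree at most one, so it is $3$-colorable. Let $J'$ be an independent set of size at least $|J|/3$.

For each $u\in J'$, add a new segment of length $3\ell$ from $\bar u$ to $\bar u'$. Since $w(uu')+4\eta\le3\ell$, we can extend $\varphi$ to this segment by following a walk through the edge $uu'$ in $H_{i+8}$. The result is connected and has $|J'|$ independent cycles. Now delete the interiors of both halves of $I_u$ for every $u\in J'$. This leaves a forest, since each such $\bar u$ is then incident only to its own new segment. Put halves back until the forest is a tree. Exactly $|J'|$ halves remain deleted, so the length has dropped by $(4\ell-3\ell)|J'|$.

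Move each anchor in a deleted half to an end of that half. The errors are at most $2\eta+4\ell\le 2^{i+8}/50$, so we have a level-$(i+8)$ skeleton. The total saving is at least $b\ell/50+|J|\ell/3=\Omega(\ell|U_i'|)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:light}]
For each residue class modulo $8$, start with $M$ and apply Claim~\ref{clm:skeleton} to the levels of the class in increasing order. This gives $\sum_i2^i|U_i'|=O(w(M))$. Each center in $U_i\setminus U_i'$ is an endpoint of a level-$i$ edge of $M$, so these centers contribute at most $2w(M)$ in total. Finally, a frugal tree has at most $|U_i|$ edges of level $i$.
\end{proof}

\section{Recursive Clustering}

In this section we prove:

\begin{lemma}\label{lm:main}
One can sample in polynomial time a frugal tree $T^*$ such that $\E[d_{T^*}(u,v)]=O(\log n)\,w(uv)$ for every edge $uv$ of $S$.
\end{lemma}

Theorem~\ref{thm:main} follows quickly. By Lemmas~\ref{lm:greedy} and~\ref{lm:light} and the triangle inequality, $T^*$ has expected stretch $O(\log n)$ for every pair and lightness at most some constant $C\ge1$. To reduce the lightness we use the rescaling of Bartal, Filtser and Neiman~\cite{BFN19}. Let $w'$ be obtained from $w$ by multiplying the weights on $M$ by $\rho/C$, and sample the tree $T$ for $(G,w')$. Then $w(T\setminus M)\le w'(T)\le Cw'(M)=\rho\,w(M)$, so $w(T)\le(1+\rho)w(M)$. Since $w'\le w\le (C/\rho)w'$, the expected stretch with respect to $w$ is $O(\rho^{-1}\log n)$.

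We turn to Lemma~\ref{lm:main}. A cell can exchange the edge it pays for only while its wiring is usable, and this in turn depends on cells of lower levels. Define the \emph{support} $N(e)$ of an edge $e$ to be the subgraph formed by $e$ and the supports of all edges in the wirings of the cells of $e$. Those edges have weight at most $w(e)/10$, so this recursion ends. We say that $e$ is \emph{live in $Y\subseteq V$} if every vertex of $N(e)$ lies in $Y$.

\begin{observation}\label{obs:live}
Let $e$ be live in $Y$.
\begin{enumerate}[(a)]
\item Each cell of $e$ lies in $Y$. Any two of its vertices are joined by a path of weight at most $w(e)/5$ whose edges are live in $Y$.
\item Any two vertices of $N(e)$ are joined by a path of weight at most $2w(e)$ whose edges are live in $Y$.
\end{enumerate}
\end{observation}

\begin{proof}
Every edge $e'$ of $N(e)$ has $N(e')\subseteq N(e)$ and is therefore live in $Y$. For (a), use the wiring. For (b), induction on $w(e)$ shows that every vertex of $N(e)$ is within distance $w(e)/4$ of an endpoint of $e$ in $N(e)$, because $\frac15+\frac1{10}\cdot\frac14\le\frac14$.
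\end{proof}

The algorithm maintains a frugal tree $T$. For a set $Y$ that induces a subtree $T[Y]$, let $D_Y$ be the digraph on $Y$ that consists of the arcs of $T[Y]$ and both orientations of every edge that is live in $Y$.

A \emph{cluster} is a pair $(X,P)$ in which $T[X]$ is a subtree and $P$ is a directed path of $T[X]$, possibly a single vertex, that starts at the root $o$ of this subtree. We call $P$ the \emph{highway}. The \emph{price} of an arc $e$ of $T[X]$ is $w(e)$ if $e$ is on $P$, and $12w(e)$ otherwise. The \emph{height} $h(v)$ is the total price of the tree path from $o$ to $v$. Let $d_X$ be the distance, with weights $w$, in the undirected graph underlying $D_X$. Every cluster satisfies two height invariants when it is created:

\begin{description}
\item[H1] $|h(u)-h(v)|\le24\,w(uv)$ for every edge $uv$ that is live in $X$.
\item[H2] $|h(p)-h(p')|\le 2\,d_X(p,p')$ for all vertices $p,p'$ of $P$.
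\end{description}

The functions $h$ and $d_X$ always refer to the moment when the cluster is created, and so do the following ones. Let $\lambda(v)$ be the weight of the part of the tree path from $o$ to $v$ that is not on $P$. Put
\[
\phi(v)=\min_{p\in V(P)}\big(h(p)+2d_X(p,v)\big),\qquad a(v)=h(v)-\phi(v).
\]
We call $a(v)$ the \emph{excess} of $v$. It is a Lipschitz substitute for $\lambda(v)$. Indeed, $h$ is $24$-Lipschitz for $d_X$ by H1. The function $\phi$ is nonnegative and $2$-Lipschitz, and it equals $h$ on $P$ by H2. So along any tree arc $e$ outside $P$, the excess increases by between $10w(e)$ and $14w(e)$, and
\begin{equation}\label{eq:excess}
|a(u)-a(v)|\le26\,d_X(u,v),\qquad 10\lambda(v)\le a(v)\le14\lambda(v),\qquad a(v)\le h(v).
\end{equation}

\subsection{Constructing smaller clusters}\label{sec:construct}

The first cluster has $X=V$ and a one-vertex highway; its tree is given by Claim~\ref{clm:initial} below. To process a cluster $(X,P)$, we start with $Y=X$ and repeatedly remove a \emph{petal} from $Y$ until only $V(P)$ is left. Each petal is a new cluster, and we then process the petals recursively. The tree at the end of the recursion is $T^*$. A petal is constructed in three steps.

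\paragraph{Step 1: Choosing a target.} For $t\in Y\setminus V(P)$, let $B_Y(t)$ be the set of vertices reachable from $t$ by a directed path in $D_Y$ of weight at most $a(t)/200$. Define
\[
\sigma_Y(t)=1+\ln\frac{|\{v\in X: a(v)\le4a(t)\}|}{|B_Y(t)|}.
\]
By~\eqref{eq:excess}, every vertex of $B_Y(t)$ has excess at most $2a(t)$, so $1\le\sigma_Y(t)\le1+\ln n$. Choose a \emph{target} $t$ that minimizes $\sigma_Y(t)/a(t)^2$. The \emph{parameters} of the petal are $z=a(t)$ and $\sigma=\sigma_Y(t)$. Let $\gamma$ be the tree path to $t$ from its last ancestor on $P$.

\paragraph{Step 2: Growing the petal.} Run a clock $\theta$ from $0$ to $z/2$. The \emph{current arc} $(y,x)$ is the last arc of $\gamma$ whose price still exceeds its weight. Its price falls at unit rate. There is always a current arc, because $11\lambda(t)\ge 11z/14>z/2$. Let $W$ be the set of descendants of $x$ in $T[Y]$, including $x$. Let $\hh$ denote heights with respect to the current tree and prices.

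An edge $v_0u_0$ that is live in $Y$ is \emph{tight} if $v_0\in W$, $u_0\notin W$ and $\hh(u_0)=\hh(v_0)+24w(v_0u_0)$. Whenever there is a tight edge, we stop the clock and \emph{repair} the tree by the following variant of Dijkstra's algorithm. An \emph{offer} is an arc together with a value, and it is either old or new.

\begin{enumerate}
\item Make the new offer $(v_0,u_0)$ with value $\hh(v_0)+12w(v_0u_0)$.
\item While offers remain, remove an offer $(v,u)$ of least value. Reject it if $u$ is already settled, or if an offer with the same cell has already been accepted in this repair. Otherwise accept it, declare $u$ \emph{settled}, and let the label $g(u)$ be its value. Then make the following offers $(u,u')$, each with value $g(u)+12w(uu')$:
\begin{itemize}
\item an \emph{old} offer for every child $u'$ of $u$ in $T[Y]$;
\item a \emph{new} offer for every other $u'$ such that $uu'$ is live in $Y$ and $g(u)+24w(uu')\le\hh(u')$.
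\end{itemize}
\item Replace the parent arc of every settled vertex by the offer $e$ it accepted, at price $12w(e)$.
\end{enumerate}
The tree and $\hh$ change only in the last line. Let $W_\theta$ be the set $W$ at time $\theta$, once no tight edge is left.

\paragraph{Step 3: Choosing a stopping time.} Let $e$ be live in $Y$. A set \emph{touches} $e$ if it contains a vertex of $N(e)$, and \emph{splits} $e$ if it contains some but not all of these vertices. We will see that the times at which $W_\theta$ splits $e$ form an interval of length at most $96w(e)$. Call $e$ \emph{tiny} if $w(e)\le z/(1000n^2)$. Delete from $[z/4,z/2)$ all times at which a tiny edge is split. What remains is a finite union of intervals of total length at least $z/8$.

Draw $\xi\in[0,z/8)$ with density proportional to $\exp(-16\sigma\xi/z)$. Let $\theta$ be the remaining time that is preceded by remaining times of total length $\xi$. Restore the tree to its state at time $\theta$. The petal is $(W_\theta,\gamma[x,t])$, and we remove $W_\theta$ from $Y$.

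\medskip
Every arc created while working on $Y$ is live in $Y$, and an edge that is live in a subset of $Y$ is live in $Y$. Hence the digraphs only shrink:

\begin{observation}\label{obs:shrink}
Consider $D_Y$ just before a petal is grown in $Y$. At all later times, $D_{Y'}$ is a subgraph of this digraph for every set $Y'\subseteq Y$ that induces a subtree.
\end{observation}

\subsection{Showing frugality and the height invariants}

\begin{lemma}\label{lm:growth}
The following hold throughout Step 2.
\begin{enumerate}[(i)]
\item $T$ is a frugal tree, and $T[Y]$ is a subtree that contains $P\cup\gamma$.
\item $|\hh(u)-\hh(v)|\le24w(uv)$ for every edge $uv$ that is live in $Y$.
\item $W$ never shrinks, no height increases, and every $v\in Y\setminus W$ has its original parent and has $\hh(v)=h(v)$.
\end{enumerate}
Moreover, each repair enlarges $W$.
\end{lemma}

By (i), $W$ is disjoint from $P$. By (iii), removing a petal leaves a subtree with its original arcs and heights. So (i)--(iii) hold at the start of every petal, by H1 and induction. Lowering the price of the current arc lowers all heights in $W$ at unit rate, and we stop before (ii) can fail. Passing to the next arc of $\gamma$ only enlarges $W$. It remains to analyze one repair, assuming that (i)--(iii) hold before it.

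We need two estimates. First, for vertices $q,q'$ of $\gamma$,
\begin{equation}\label{eq:gamma}
w(\gamma[q,q'])=\tfrac1{12}|h(q)-h(q')|\le2\,d_X(q,q').
\end{equation}
The second estimate says that a route through the discounted path leads away from $P$.

\begin{claim}\label{clm:route}
Let $q$ be a vertex of $\gamma[x,t]$ and let $s=w(\gamma[y,q])$. If $u\in Y$ and $s'\ge d_X(q,u)$ satisfy $\hh(q)+12s'\le h(u)$, then $a(u)-a(y)\ge s+s'$.
\end{claim}

\begin{proof}
We have $\hh(q)\ge h(y)+s$, so $h(u)-h(y)\ge s+12s'$. Since $\phi(u)-\phi(y)\le2(s+s')$,
\[
a(u)-a(y)\ge10s'-s .
\]
Also $a(q)-a(y)\ge10s$, and so by~\eqref{eq:excess},
\[
a(u)-a(y)\ge10s-26s' .
\]
Adding three times the first inequality to the second gives $4(a(u)-a(y))\ge7s+4s'$.
\end{proof}

\begin{claim}\label{clm:settled}
Every settled vertex $u$ satisfies $g(u)<\hh(u)$ and lies outside $P\cup\gamma$.
\end{claim}

\begin{proof}
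We use induction on the order of settling. Let $(v,u)$ be the accepted offer. If it is new, then $g(u)\le\hh(u)-12w(uv)$. If it is old, then $v\notin P\cup\gamma$, so the arc has price $12w(uv)$ and $\hh(u)-g(u)=\hh(v)-g(v)>0$.

Let $q$ be the last ancestor of $v_0$ on $\gamma$. It lies on $\gamma[x,t]$. Follow the tree from $q$ to $v_0$, and then follow accepted offers to $u$. If this walk has weight $s'$, then $s'\ge d_X(q,u)$ and
\[
\hh(q)+12s'=g(u)<\hh(u)\le h(u).
\]
Claim~\ref{clm:route} gives $a(u)>0$, so $u\notin P$. Suppose that $u\in\gamma$. Since $\hh(u)>\hh(q)$, the vertex $u$ comes after $q$, on the part of $\gamma$ where prices equal weights. By~\eqref{eq:gamma}, $\hh(u)-\hh(q)\le2s'$, which contradicts the display.
\end{proof}

Extend the labels by setting $g(u)=\hh(u)$ for every $u\in Y$ that is never settled. Then $g\le\hh$.

\begin{claim}\label{clm:stable}
$g(u)\le g(v)+24w(uv)$ for every edge $uv$ that is live in $Y$.
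\end{claim}

\begin{proof}
We use induction on $w(uv)$. If $v$ is not settled, then $g(u)\le\hh(u)\le g(v)+24w(uv)$ by (ii). If $v$ is settled but makes no offer to $u$, then $g(u)\le\hh(u)<g(v)+24w(uv)$.

Otherwise $v$ makes an offer to $u$ with value $g(v)+12w(uv)$. Offers are removed in nondecreasing order of value. So whether this offer is accepted or rejected, some vertex $u_1$ of its cell, possibly $u$ itself, is settled with $g(u_1)\le g(v)+12w(uv)$. By Observation~\ref{obs:live}(a), $u_1$ is joined to $u$ by a path of live edges of total weight at most $w(uv)/5$. The induction hypothesis applies to these edges and gives $g(u)\le g(u_1)+\frac{24}5w(uv)\le g(v)+24w(uv)$.
\end{proof}

\begin{claim}\label{clm:cell}
If a new offer is accepted, then every vertex of its cell is settled by the end of the repair.
\end{claim}

\begin{proof}
Let $e=(v,u)$ be the offer, so that $\hh(u)-g(u)\ge12w(e)$. By (ii), Claim~\ref{clm:stable} and Observation~\ref{obs:live}(a), the function $\hh-g$ varies by at most $\frac{48}{5}w(e)<12w(e)$ on the cell. It is therefore positive on the whole cell.
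\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:growth}]
We first show that every child $u$ of a settled vertex $v$ gets settled. The only case to check is that the old offer $(v,u)$ is rejected because another offer with the same cell was accepted. That offer is new, since $T$ is frugal, and so Claim~\ref{clm:cell} applies.

Thus every unsettled vertex keeps its path from $o$. This includes the vertices of $P\cup\gamma$, by Claim~\ref{clm:settled}. It also includes $v_0$, since every offer has value above $\hh(v_0)$. The accepted offers form a tree that hangs from $v_0$ and spans the settled vertices. So after the repair $T[Y]$ is again a tree rooted at $o$, its heights are given by $g$, and the new $W$ is the union of the old $W$ and the settled vertices. The latter include $u_0$. This gives (iii), and Claim~\ref{clm:stable} gives (ii).

It remains to check frugality. Two accepted offers have different cells, and so do two arcs of the previous tree. An accepted new offer cannot share its cell with the parent arc of an unsettled vertex of $V$, by Claim~\ref{clm:cell}. Hence (i) holds.
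\end{proof}

The same procedure provides the first cluster.

\begin{claim}\label{clm:initial}
For any $o\in V$, there is a frugal tree rooted at $o$ for which $(V,\{o\})$ satisfies H1 and H2.
\end{claim}

\begin{proof}
Every edge is live in $V$. Run the offer procedure with $\hh\equiv\infty$ and no old arcs, starting by settling $o$ with label $0$. Each settled vertex then makes offers to all its neighbors. The proof of Claim~\ref{clm:stable} applies and gives $g(u)\le g(v)+24w(uv)$ for every edge. Since $S$ is connected, all labels are finite. The accepted offers form a frugal tree with heights $g$, and H2 is trivial.
\end{proof}

We collect the properties of petals that we will use.

\begin{lemma}\label{lm:petal}
Consider the state at a time $\theta\in[0,z/2]$, once no tight edge is left.
\begin{enumerate}[(a)]
\item $(W_\theta,\gamma[x,t])$ is a cluster that satisfies H1 and H2. Its heights are $h'=\hh-\hh(x)$.
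\item Suppose that $D_Y$, taken before Step 2, has a directed path of weight $r$ from $v\in W_\theta$ to $u$. If $\theta+48r\le z/2$, then $u\in W_{\theta+48r}$.
\item Every $u\in W_\theta$ satisfies $\hh(u)-h(y)\le12(a(u)-a(y))$, and
\[
z\le40\,a(u),\qquad h'(u)\le12\,a(u),\qquad \frac{z}{a(u)}\le520\left(1-\frac{h'(u)}{h(u)}\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The arcs of $\gamma[x,t]$ have price $w(e)$, and the other arcs in $W_\theta$ have price $12w(e)$. Invariant H1 follows from Lemma~\ref{lm:growth}(ii). Invariant H2 follows from~\eqref{eq:gamma} and Observation~\ref{obs:shrink}.

(b) It suffices to treat a single arc $(v,u)$. If it was a tree arc, then either $u$ still has parent $v$ or $u$ has been settled. In both cases $u\in W_\theta$. Otherwise $uv$ is live in $Y$. At time $\theta+48w(uv)$ we have $\hh(v)\le h(v)-48w(uv)\le h(u)-24w(uv)$. If $u$ were still outside $W$, then $\hh(u)=h(u)$, and the edge would be tight by Lemma~\ref{lm:growth}(ii).

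(c) The current tree path from $y$ to $u$ follows $\gamma$ for weight $s\ge w(yx)$, and then uses arcs of full price for weight $s'$. Claim~\ref{clm:route} gives $s+s'\le a(u)-a(y)$. Hence
\[
h'(u)\le\hh(u)-h(y)\le12(s+s')\le12(a(u)-a(y))\le 12a(u).
\]
It also gives $a(u)\ge a(y)+w(yx)\ge\lambda(x)$. Discounting $\gamma[x,t]$ took time $11w(\gamma[x,t])\le z/2$, so $\lambda(x)\ge z/14-z/22\ge z/40$. Thus $z\le40a(u)$. Finally, $h(u)\ge h'(u)+\hh(x)\ge h'(u)+z/40$, and therefore
\[
1-\frac{h'(u)}{h(u)}\ge\frac{z/40}{h'(u)+z/40}\ge\frac{z/40}{13\,a(u)} .\qedhere
\]
\end{proof}

The sets $W_\theta$ are nested. So part (b) and Observation~\ref{obs:live}(b) show that the times at which a live edge $e$ is split form an interval of length at most $96w(e)$, as promised in Step 3. Since $t\in W_0$ and $48/200<1/4$, part (b) also shows that the petal contains $B_Y(t)$.

Each target ends up on a highway, so there are fewer than $n$ petals in the whole recursion. Growing a petal involves at most $n$ repairs and at most $n$ changes of the current arc, and the clock can jump from one such event to the next. The algorithm therefore runs in polynomial time, and $T^*$ is always frugal.

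\subsection{Showing the stretch bound}

\subsubsection{Distances in the final tree}

\begin{lemma}\label{lm:distance}
If $uv$ is live in a cluster $(X,P)$, then $d_{T^*}(u,v)\le72\,a(u)+938\,w(uv)$.
\end{lemma}

\begin{proof}
We first show that every vertex $u$ of every cluster satisfies
\begin{equation}\label{eq:final}
d_{T^*}(o,u)\le h(u)\qquad\text{and}\qquad d_{T^*}(u,P)\le12\,a(u).
\end{equation}
We use induction on $|X|$ and, within a cluster, on the petals in reverse order of removal. The highway is never changed, so~\eqref{eq:final} holds on $P$. Let $u$ lie in a petal, and use the notation of Lemma~\ref{lm:petal} at its stopping time. The arc $(y,x)$ is never changed, because $x$ is the root of the petal. Applying~\eqref{eq:final} to the petal gives
\[
d_{T^*}(y,u)\le w(yx)+h'(u)\le\hh(u)-h(y)\le\min\{h(u)-h(y),\ 12(a(u)-a(y))\}.
\]
The vertex $y$ lies on $P$ or in a later petal, so it satisfies~\eqref{eq:final}. Hence so does $u$.

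Now let $p$ and $p'$ be the vertices of $P$ closest to $u$ and $v$ in $T^*$. Put $R=d_{T^*}(u,p)+d_{T^*}(v,p')$. By Observation~\ref{obs:shrink}, $d_X\le d_{T^*}$ on $X$. So H2 gives $d_{T^*}(p,p')\le2(R+w(uv))$, and $d_{T^*}(u,v)\le3R+2w(uv)$. Finally, $R\le12(a(u)+a(v))\le24a(u)+312w(uv)$.
\end{proof}

\subsubsection{Splitting an edge in one cluster}

Number the petals of a cluster $(X,P)$ in order of removal. Let the $j$th petal have target $t_j$ and parameters $z_j,\sigma_j$, and let $Y_j$ be the set from which it is removed.

\begin{lemma}\label{lm:split}
Let $e$ be live in $X$ and have an endpoint outside $P$. Let $\tau$ be the index of the first petal that touches $e$. Then
\[
\Pr[\text{petal $\tau$ splits $e$}]\le O(w(e))\cdot\E[\sigma_\tau/z_\tau].
\]
\end{lemma}

\begin{proof}
Condition on the first $j-1$ petals, and suppose that none of them touches $e$. Then $e$ is live in $Y_j$. Put $\mu=16\sigma_j/z_j$. If petal $j$ can touch $e$ at all, it does so when $\xi$ exceeds some threshold $\alpha\in[0,z_j/8)$, and it splits $e$ only if $\xi\in[\alpha,\alpha+96w(e)]$. The density of $\xi$ is decreasing, and at $\alpha$ it equals
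\[
\frac{\mu\exp(-\mu\alpha)}{1-\exp(-2\sigma_j)}=\mu\left(\Pr[\xi\ge\alpha]+\frac{\exp(-2\sigma_j)}{1-\exp(-2\sigma_j)}\right).
\]
So, conditionally, $e$ is split with probability at most $96w(e)\mu\,(\Pr[\tau=j]+2\exp(-2\sigma_j))$. We sum over $j$ and use $\sigma_j\exp(-\sigma_j)\le1$ to get
\begin{equation}\label{eq:split}
\Pr[\text{petal $\tau$ splits $e$}]\le O(w(e))\cdot\E\Big[\frac{\sigma_\tau}{z_\tau}+\sum_{j\le\tau}\frac{\exp(-\sigma_j)}{z_j}\Big].
\end{equation}

Consider the petals with $2^i\le z_j<2^{i+1}$. Their sets $B_{Y_j}(t_j)$ are disjoint, since each lies in its own petal, and they are contained in $Z=\{v\in X:a(v)\le2^{i+2}\}$. The numerator in the definition of $\sigma_j$ is at least $|Z|$. Hence $\exp(-\sigma_j)\le|B_{Y_j}(t_j)|/|Z|$, and these terms add up to at most $1$. Summing over $i$, the sum in~\eqref{eq:split} is at most $4/\min_{j\le\tau}z_j$.

For $j\le\tau$, the vertex $t_\tau$ was a candidate when $t_j$ was chosen, and $\sigma_Y(t_\tau)$ can only grow as $Y$ shrinks. So $\sigma_j/z_j^2\le\sigma_\tau/z_\tau^2$, and
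\[
\frac1{z_j}\le\frac{\sqrt{\sigma_j}}{z_j}\le\frac{\sqrt{\sigma_\tau}}{z_\tau}\le\frac{\sigma_\tau}{z_\tau}.
\]
The sum in~\eqref{eq:split} is therefore at most $4\sigma_\tau/z_\tau$.
\end{proof}

\subsubsection{Summing over all clusters}

Fix a vertex $u$. Let $V=X_0\supset X_1\supset\dots\supset X_L$ be the clusters that contain it, so that $u$ is on the highway of $X_L$. From now on, indices refer to this chain. Let $a_k$ and $h_k$ be the excess and the height of $u$ in $X_k$. For $k<L$, let $z_k,\sigma_k$ be the parameters of the petal $X_{k+1}$, and let $Y_k\subseteq X_k$ be the set from which it is removed. Put
\[
\delta_k=1-\frac{h_{k+1}}{h_k},\qquad \pi_k=\frac{a_k^2\,\sigma_k}{z_k^2}.
\]
By Lemma~\ref{lm:petal}(c), the heights $h_k$ decrease, and
\begin{equation}\label{eq:chain}
z_k\le40a_k,\qquad h_{k+1}\le12a_k,\qquad \frac{a_k\sigma_k}{z_k}\le520\,\delta_k\pi_k .
\end{equation}
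We will also use $\delta_k\le\min\{1,\ln(h_k/h_{k+1})\}$. For $0\le k\le L$, let $A_k$ be the set of vertices of $X_k$ whose excess in $X_k$ is at most $8a_k$. It contains $u$. Let $c=1/24000$.

\begin{claim}\label{clm:volume}
For every $k<L$ we have $\pi_k\le1+\ln|A_k|$. If $k+2\le m\le L$ and $h_{m-1}\le c\,h_{k+1}$, then also $\pi_k\le4(1+\ln|A_k|-\ln|A_m|)$.
\end{claim}

\begin{proof}
The vertex $u$ was a candidate target in $Y_k$, so $\pi_k\le\sigma_{Y_k}(u)\le1+\ln|A_k|$.

For the second bound we compare with another candidate, the root $o_m$ of $X_m$. By~\eqref{eq:excess}, the highway of $X_m$ has weight at most $z_{m-1}/10\le4a_{m-1}$. So when $X_m$ is created, the tree path from $o_m$ to any vertex of $A_m$ has weight at most
\[
4a_{m-1}+\tfrac{8}{10}a_m\le5h_{m-1}\le60c\,a_k=a_k/400 .
\]
By Observation~\ref{obs:shrink}, these paths were directed paths of $D_{Y_k}$ when the target was chosen. One of them ends at $u$, so by~\eqref{eq:excess} the excess of $o_m$ in $X_k$ lies in $[a_k/2,2a_k]$. It follows that $A_m\subseteq B_{Y_k}(o_m)$ and $\sigma_{Y_k}(o_m)\le1+\ln(|A_k|/|A_m|)$. The choice of the target gives $\sigma_k/z_k^2\le\sigma_{Y_k}(o_m)/(a_k/2)^2$.
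\end{proof}

\begin{claim}\label{clm:telescope}
For every outcome of the algorithm and every set $I\subseteq\{0,\dots,L-1\}$,
\[
\sum_{k\in I}\delta_k\pi_k\le4\sum_{k\in I}\delta_k+O(\log n).
\]
\end{claim}

\begin{proof}
Let $\beta_k=\max_{k\le m\le L}\ln|A_m|$ and $\beta_{L+1}=0$. This sequence is nonincreasing, and $\beta_0\le\ln n$. Let $m(k)$ be the least $m\in[k+2,L]$ with $h_{m-1}\le c\,h_{k+1}$, or $L+1$ if there is none. The second bound of Claim~\ref{clm:volume} applies to every $m\in[m(k),L]$. Using the first bound when $m(k)=L+1$, we obtain $\pi_k\le4(1+\beta_k-\beta_{m(k)})$ for all $k<L$. Now
\[
\sum_{k<L}\delta_k(\beta_k-\beta_{m(k)})=\sum_{i=0}^{L}(\beta_i-\beta_{i+1})\sum_{k<L:\ k\le i<m(k)}\delta_k .
\]
Fix $i$, and let $k_0$ be the least index in the inner sum. If $k_0\ge i-2$, that sum is at most $3$. Otherwise $i<m(k_0)$ implies $h_{i-1}>c\,h_{k_0+1}$, and the sum is at most
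\[
3+\sum_{k=k_0+1}^{i-2}\ln\frac{h_k}{h_{k+1}}\le3+\ln\frac1c .
\]
So the double sum is at most $(3+\ln(1/c))\ln n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm:main}]
Fix an edge $e=uv$ of $S$, and consider the chain of clusters that contain $u$. Let $k^*$ be the last index such that $e$ is live in $X_{k^*}$. By Lemma~\ref{lm:distance}, it suffices to show that $\E[a_{k^*}]=O(\log n)\,w(e)$.

Suppose that $e$ is live in $X_k$ and $a_k>200w(e)$. Let $\hat z_k,\hat\sigma_k$ be the parameters of the first petal of $X_k$ that touches $e$. If this petal splits $e$, then $k^*=k$. Otherwise the petal is $X_{k+1}$ and $k^*>k$. Every vertex of $N(e)$ has excess at most $a_k+52w(e)\le2a_k$, and $u$ was a candidate when the target of this petal was chosen. By Lemma~\ref{lm:petal}(c) and Step 1,
\begin{equation}\label{eq:first}
\hat z_k\le80a_k\qquad\text{and}\qquad \frac{\hat\sigma_k}{\hat z_k^2}\le\frac{1+\ln n}{a_k^2}.
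\end{equation}
In particular $\hat z_k\ge a_k/n$. So if $a_k\ge1000n^3w(e)$, then $e$ is tiny for this petal and is not split.

Call $k$ \emph{active} if $e$ is live in $X_k$ and $200w(e)<a_k<1000n^3w(e)$. We have shown that $k^*$ is active unless $a_{k^*}\le200w(e)$. Both $a_k$ and whether $k$ is active are determined when $X_k$ is created. Applying Lemma~\ref{lm:split} conditionally at that moment gives
\begin{equation}\label{eq:total}
\E[a_{k^*}]\le200w(e)+O(w(e))\cdot\E\Big[\sum_{k\text{ active}}\frac{a_k\hat\sigma_k}{\hat z_k}\Big].
\end{equation}

We bound the sum for every outcome. By~\eqref{eq:first}, the term with $k=k^*$ is at most $80(1+\ln n)$. Let $I$ be the set of the other active indices. For $k\in I$ we have $\hat z_k=z_k$ and $\hat\sigma_k=\sigma_k$. So by~\eqref{eq:chain} and Claim~\ref{clm:telescope}, these terms add up to $O(\sum_{k\in I}\delta_k+\log n)$. If $|I|\le1$ we are done. Otherwise let $k_1<k_2$ be the first and last elements of $I$. Then
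\[
\sum_{k\in I}\delta_k\le2+\ln\frac{h_{k_1+1}}{h_{k_2}}\le2+\ln\frac{12a_{k_1}}{a_{k_2}}\le2+\ln(60n^3).
\]
Thus the sum in~\eqref{eq:total} is always $O(\log n)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABN08}
I.~Abraham, Y.~Bartal and O.~Neiman.
Nearly tight low stretch spanning trees.
In \emph{FOCS}, 2008.

\bibitem{AN19}
I.~Abraham and O.~Neiman.
Using petal-decompositions to build a low stretch spanning tree.
\emph{SIAM J. Comput.}, 48(2), 2019.

\bibitem{AKPW95}
N.~Alon, R.~M. Karp, D.~Peleg and D.~West.
A graph-theoretic game and its application to the $k$-server problem.
\emph{SIAM J. Comput.}, 24(1), 1995.

\bibitem{ADDJS93}
I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares.
On sparse spanners of weighted graphs.
\emph{Discrete Comput. Geom.}, 9(1), 1993.

\bibitem{ABP90}
B.~Awerbuch, A.~Baratz and D.~Peleg.
Cost-sensitive analysis of communication protocols.
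In \emph{PODC}, 1990.

\bibitem{Bartal96}
Y.~Bartal.
Probabilistic approximation of metric spaces and its algorithmic applications.
In \emph{FOCS}, 1996.

\bibitem{Bartal04}
Y.~Bartal.
Graph decomposition lemmas and their role in metric embedding methods.
In \emph{ESA}, 2004.

\bibitem{BFN19}
Y.~Bartal, A.~Filtser and O.~Neiman.
On notions of distortion and an almost minimum spanning tree with constant average distortion.
\emph{J. Comput. Syst. Sci.}, 105, 2019. arXiv:1609.08801.

\bibitem{BLW17}
G.~Borradaile, H.~Le and C.~Wulff-Nilsen.
Minor-free graphs have light spanners.
In \emph{FOCS}, 2017.

\bibitem{BLW19}
G.~Borradaile, H.~Le and C.~Wulff-Nilsen.
Greedy spanners are optimal in doubling metrics.
In \emph{SODA}, 2019. arXiv:1712.05007.

\bibitem{CW16}
S.~Chechik and C.~Wulff-Nilsen.
Near-optimal light spanners.
In \emph{SODA}, 2016.

\bibitem{EEST08}
M.~Elkin, Y.~Emek, D.~A. Spielman and S.-H. Teng.
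Lower-stretch spanning trees.
\emph{SIAM J. Comput.}, 38(2), 2008.

\bibitem{ES63}
P.~Erd\H{o}s and H.~Sachs.
Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl.
\emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe}, 12, 1963.

\bibitem{FRT04}
J.~Fakcharoenphol, S.~Rao and K.~Talwar.
A tight bound on approximating arbitrary metrics by tree metrics.
\emph{J. Comput. Syst. Sci.}, 69(3), 2004.

\bibitem{FS16}
A.~Filtser and S.~Solomon.
The greedy spanner is existentially optimal.
In \emph{PODC}, 2016.

\bibitem{Gottlieb15}
L.-A. Gottlieb.
A light metric spanner.
In \emph{FOCS}, 2015.

\bibitem{Haj26}
M.~Hajiaghayi.
Logarithmic embeddings into probabilistic spanning trees for distances and capacities.
arXiv:2611.05189, 2026.

\bibitem{KRY95}
S.~Khuller, B.~Raghavachari and N.~Young.
Balancing minimum spanning trees and shortest-path trees.
\emph{Algorithmica}, 14(4), 1995.

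\bibitem{LS23}
H.~Le and S.~Solomon.
A unified framework for light spanners.
In \emph{STOC}, 2023.

\end{thebibliography}

\appendix

\section{The greedy spanner}\label{app:greedy}

The greedy $5$-spanner starts with no edges and scans the edges of $G$ from lightest to heaviest. It keeps an edge $uv$ exactly when the edges kept so far contain no $u$-to-$v$ path of weight at most $5w(uv)$.

\begin{proof}[Proof of Lemma~\ref{lm:greedy}]
The rule never keeps a loop or a parallel edge, and it ensures that $d_S(u,v)\le5w(uv)$ for every edge of $G$. Hence $d_S\le5d_G$. Every edge chosen by Kruskal's algorithm, run in the same order, is kept, because its endpoints are not connected by earlier edges. Finally, let $Q$ be a cycle of $S$ through $uv$, and let $e$ be the last edge of $Q$ to be scanned. Then $w(Q)>6w(e)\ge6w(uv)$, so the rest of $Q$ has weight more than $5w(uv)$.
\end{proof}

\section{Omitted Proofs}

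\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Erd\H{o}s and Sachs~\cite{ES63} showed that for every $g\ge3$ there is a connected $3$-regular graph with girth at least $g$ and $2^{O(g)}$ vertices. Let $H$ be such a graph with $N\le\sqrt n/2$ vertices and $g=\Omega(\log n)$. Every spanning tree of $H$ omits $N/2+1$ of its $3N/2$ edges.

If $\rho>1/6$, take $H$ with unit weights. Some edge is omitted with probability at least $1/3$, and so has expected stretch at least $(g-1)/3$.

Otherwise let $L=\lfloor1/(6\rho)\rfloor$, and replace every edge of $H$ by a path of $L$ edges. The new graph has $n'\le3NL/2\le n$ vertices. Fix a spanning tree of $H$. For each of the $N/2+1$ edges outside it, declare one edge of the corresponding path \emph{heavy}. Heavy edges have weight $2$, and all other edges have weight $1$. The edges of weight $1$ form a spanning tree, so $w(\mst)=n'-1$. A spanning tree with $j$ heavy edges has weight $n'-1+j$.

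A random spanning tree of expected lightness at most $1+\rho$ thus contains at most $\rho n'\le N/4$ heavy edges in expectation. Some heavy edge is therefore absent with probability at least $1/2$. When it is absent, the tree path between its endpoints has at least $gL-1$ edges. Its expected stretch is at least $(gL-1)/4=\Omega(\rho^{-1}\log n)$.
\end{proof}

\end{document}
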